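\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{properties}[equation]{Properties}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\muw}{\mu^{\mathrm{wt}}}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cha}{char}
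\DeclareMathOperator{\divi}{div}

\title[A weighted conductor-discriminant inequality]{An optimally weighted conductor-discriminant inequality for covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a conductor-discriminant inequality for tame covers $X\to Y$ of curves over a discretely valued field, with arbitrary base curve and arbitrary monodromy. A collision of two branch points is weighted by the smaller of their multiplicities in the discriminant divisor, and these weights are best possible. For cyclic covers of $\PP^1$ of degree $n$, this sharpens a theorem of Obus, Srinivasan and Stewart, in which every weight is $n-1$. For simply branched covers every weight is $1$, whatever the degree. In mixed characteristic, the same bound holds for all covers of $\PP^1$ of genus $g\geq2$, tame or not, up to an error $C(n,g)\nu_K(n!)$. The main ingredient is a bound on the number of exceptional curves of a normal surface singularity by Milnor numbers of its branch curve.
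\end{abstract}

\maketitle

\section{Introduction}

We bound the Artin conductor of a cover of curves by a discriminant of its branch locus in which each collision carries the smallest possible weight. Obus, Srinivasan and Stewart \cite{OSS,Ste} recently obtained such a bound for tame cyclic covers of $\PP^1$ of degree $n$, with all weights equal to $n-1$. Their theorem followed work of Ogg and Saito in genus $1$ \cite{Ogg,Sai}, of Liu in genus $2$ \cite{Liu}, and of Obus and Srinivasan on hyperelliptic curves \cite{OS}. Here the base curve and the monodromy are arbitrary, and the weights depend on the ramification instead of the degree.

\subsection{Main theorem}
Let $\OO_K$ be an excellent Henselian discrete valuation ring with fraction field $K$, normalized valuation $\nu_K$ and perfect residue field $k$. Curves over $K$ are smooth, projective and geometrically connected, and models are proper and flat. A regular model $\X$ of a curve $X$ has Artin conductor
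\[\Art(\X)=\chi(X_{\overline K})-\chi(\X_{\overline k})-\Sw(X),\]
where $\Sw(X)$ is the Swan conductor of $H^1(X_{\overline K},\mathbb Q_l)$. If $X$ has positive genus, we write $\Art(X/K)$ for the Artin conductor of its minimal regular model.

Let $\phi\colon X\to Y$ be a finite separable map of curves, of degree $n$. We call $\phi$ \emph{tame} if $K(X)/K(Y)$ is tamely ramified along every prime divisor of every regular model of $Y$. This holds if the degree of the Galois closure is invertible in $k$, and so in particular if $\cha k=0$ or $\cha k>n$.

Fix a regular model $\Y$ of $Y$. Its normalization in $K(X)$ is finite and flat over $\Y$, so it has a discriminant divisor $D=\sum a_\Gamma\Gamma$. For tame $\phi$, the multiplicity $a_\Gamma$ is $n$ minus the number of points above a geometric generic point of $\Gamma$.

\begin{defn}
For a reduced divisor $C$ on $\Y$ with horizontal part $C_h$ and vertical part $C_v$, put
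\[\disc(C)=\nu_K\bigl(\disc(\OO_{C_h}/\OO_K)\bigr)+2\,C_h\cdot C_v-2\chi(C_v,\OO_{C_v}).\]
Let $D_{\geq j}$ be the reduced sum of the components $\Gamma$ with $a_\Gamma\geq j$. The \emph{weighted discriminant} of $D$ is
\[\Delta(D)=\sum_{j\geq1}\disc(D_{\geq j}).\]
\end{defn}

The invariant $\disc(C)$ comes from \cite[Remark 2.2]{OSS}. That remark also announces work of Obus and Srinivasan on general base surfaces, which we have not seen. On $\PP^1_{\OO_K}$, if $C_h\neq0$, then $\disc(C)$ is the valuation of the discriminant of a binary form defining $C$.

\begin{theorem}[Weighted conductor-discriminant inequality]\label{Tmain}
Let $\phi\colon X\to Y$ be a tame cover of degree $n$, and let $\Y$ be a regular model of $Y$. Let $\X'$ be the minimal resolution of the normalization of $\Y$ in $K(X)$. Then
\[-\Art(\X')\leq -n\Art(\Y)+\Delta(D).\]
\end{theorem}

Suppose that $\Y=\PP^1_{\OO_K}$. Let $P_1,\dots,P_r$ be the geometric branch points, and put $a_i=n-\#\phi^{-1}(P_i)$. Let $b$ be the multiplicity of the special fiber in $D$. Write $P_i=(x_i:y_i)$ with coprime integral coordinates, and put $\nu_{ij}=\nu_K(x_iy_j-x_jy_i)$. If $\phi$ is tame, or if $\cha K=0$, the definition becomes
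\begin{equation}\label{Eline}
\Delta(D)=\sum_{i\neq j}\min(a_i,a_j)\,\nu_{ij}+2\sum_i\min(a_i,b)-2b .
\end{equation}

\begin{corollary}\label{Cline}
Let $X\to\PP^1_K$ be a tame cover of positive genus, with reduced branch divisor $B\subset\PP^1_{\OO_K}$. Then
\[-\Art(X/K)\leq\Delta(D)\leq(\max_i a_i)\disc(B).\]
In particular, $-\Art(X/K)\leq\disc(B)$ if the cover is simply branched.
\end{corollary}

\begin{remark}
For $y^n=f(x)$, a root of $f$ of multiplicity $d$ has $a_i=n-\gcd(n,d)$, and $\disc(B)$ is the quantity $\nu_K(\disc_n(f))$ of \cite{OSS}. So Corollary~\ref{Cline} contains \cite[Theorem 1.4]{OSS}. It is strictly stronger as soon as a branch point that is not totally ramified takes part in a collision. The weight $\min(a_i,a_j)$ cannot be lowered for any pair of multiplicities (Example~\ref{Xsharp}).

By \cite[Proposition 1]{Liu}, the same bounds hold for the conductor exponent of the Jacobian of $X$. For earlier bounds on that exponent in the cyclic case, see \cite{Koh}.
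\end{remark}

The inequality fails for wild covers (Example~\ref{Xwild}). In mixed characteristic, however, it suffices to multiply the discriminant by a fixed integer.

\begin{theorem}\label{Twild}
For all $n,g\geq2$ there is a constant $C(n,g)$, independent of $K$, with the following property. If $\cha K=0$, then every cover $X\to\PP^1_K$ of degree $n$ and genus $g$ satisfies
\[-\Art(X/K)\leq\Delta(D)+C(n,g)\,\nu_K(n!).\]
\end{theorem}

Our proof does not give an explicit $C(n,g)$, and we do not determine the optimal wild correction.

\subsection{Method of proof}
An Euler characteristic computation, modeled on \cite[\S8]{OSS}, reduces Theorem~\ref{Tmain} to counting the exceptional curves above each singular point of the branch divisor. In \cite{OS,OSS} the count is made one blowup at a time. This is too wasteful for our weights. If two branches of large weight meet a branch of small weight, a single blowup can create long chains of superfluous curves upstairs.

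We use a toric modification instead, as in the toric resolution of plane curves \cite{Oka}, and we contract the chains upstairs before counting. The orders of the two coordinates are convex along a contracted chain, so its length is bounded by the ramification indices at its ends. The Riemann--Hurwitz formula bounds those indices by the discriminant. The coordinates are chosen according to a branch of largest weight, and we induct on the Milnor number. The calculations of \cite{Ste} are not used.

\subsection{Other results}
Two intermediate statements may be useful elsewhere.
\begin{itemize}
\item Let a normal surface singularity be a tame cover of a regular germ, with discriminant divisor $D$. Then its minimal resolution has at most $\sum_j\mu(D_{\geq j})$ exceptional curves (Theorem~\ref{Tlocal}). If $D$ is reduced, the bound is the Milnor number of $D$. For minimal singularities, the generic discriminant was described from the resolution graph by Bondil \cite{Bon}.
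\item Proposition~\ref{Pswan} deduces a formula for the Swan conductor of any tame cover from a theorem of Vidal. For covers of $\PP^1$, the formula is \cite[Proposition 4.1]{OSS} in the cyclic case and \cite[Corollary 1.3]{Spe} over $p$-adic fields with $p>n$.
\end{itemize}

\subsection{Outline of paper}
In \S\ref{Sgeom} we state the local inequality, and in \S\ref{Sreduction} we deduce Theorem~\ref{Tmain} from it. In \S\ref{Scurve} and \S\ref{Storic} we establish the estimates needed to prove the local inequality, which we do in \S\ref{Sproof}. Theorem~\ref{Twild} is proved in \S\ref{Swild}.

\section*{Notation and conventions}
Passing to the completed maximal unramified extension changes none of the hypotheses or invariants above. So we assume that $K$ is complete and $k$ is algebraically closed. We also assume that the branch points are separable over $K$, since otherwise $\Delta(D)$ is infinite. We write $\Delta_{L/K}$ for the valuation of the discriminant of $L/K$. The letter $p$ is not used for $\cha k$ below. For an integer $e$, we put $\epsilon(e)=1$ if $e$ is odd and $\epsilon(e)=0$ if $e$ is even.

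\section{The geometry of the weighted discriminant}\label{Sgeom}

Let $T=\Spec A$, where $A$ is a complete regular local ring of dimension $2$ with residue field $k$. A \emph{branch} is a prime divisor of $T$. A reduced divisor $C\neq0$ with $r$ branches has a delta invariant $\delta(C)$ and a Milnor number $\mu(C)=2\delta(C)-r+1$. We put $\delta(0)=\mu(0)=0$. Since $\delta(C+C')=\delta(C)+\delta(C')+C\cdot C'$, the Milnor number is nonnegative and does not decrease when branches are added.

For an effective divisor $D=\sum a_\beta\beta$, we call $a_\beta$ the \emph{weight} of $\beta$, and we set
\begin{align*}
\lambda(D)&=2\sum_j\delta(D_{\geq j})-\sum_\beta a_\beta
=\sum_\beta a_\beta(2\delta(\beta)-1)+2\sum_{\{\beta,\beta'\}}\min(a_\beta,a_{\beta'})\,\beta\cdot\beta',\\
\muw(D)&=\sum_j\mu(D_{\geq j})=\lambda(D)+\max_\beta a_\beta .
\end{align*}
The second expression for $\lambda$ shows that
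\begin{equation}\label{Esuper}
\lambda(D_1+D_2)\geq\lambda(D_1)+\lambda(D_2).
\end{equation}

On $\Y$, a subscript $y$ means that an invariant is computed in the completed local ring at $y$. Put $d(\Gamma)=\Delta_{K(\Gamma)/K}$ if $\Gamma$ is horizontal, and $d(\Gamma)=2g-2$ if $\Gamma$ is vertical of geometric genus $g$. Comparing each $D_{\geq j}$ with its normalization gives
\begin{equation}\label{Edisc}
\Delta(D)=\sum_\Gamma a_\Gamma d(\Gamma)+2\sum_y\sum_j\delta_y(D_{\geq j}).
\end{equation}

\begin{defn}
A \emph{local cover} $S\to T$ is the normalization of $T$ in a finite separable field extension that is tamely ramified along every prime divisor of $T$ and of its iterated point blowups. We write $N(S)$ for the number of exceptional curves of the minimal resolution of $S$.
\end{defn}

We use the following standard facts. The third combines Abhyankar's lemma \cite[\S2.3]{GM} with Hirzebruch--Jung resolution; see \cite[\S10]{KK} and \cite[\S7]{OSS} for mixed characteristic.

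\begin{properties}\label{Pbasic}
Let $S=\Spec R$ be a local cover of degree $n$, with discriminant divisor $D$.
\begin{enumerate}[(1)]
\item The ring $R$ is local and free over $A$. All weights of $D$ are at most $n-1$.
\item Normalize an iterated blowup of $T$ in the cover, and complete at a closed point $z$. The result is a local cover $S_z$, whose degree and discriminant we denote by $n_z$ and $D_z$. Summing $n_z$ and $D_z$ over a fiber gives $n$ and the discriminant at the point below. The same holds on a regular model of $Y$, for a tame cover $X\to Y$.
\item Suppose that $D$ is supported on $uv=0$, where $u,v$ are regular parameters. Then $n$ is invertible in $k$, and a single regular branch lies above each axis. On the minimal resolution, these two branches are the ends of a normal crossings chain whose other members are smooth rational curves. The vectors $(\ord u,\ord v)$ of consecutive members have determinant $n$. If $D$ is supported on $u=0$, then $R=A[u^{1/n}]$.
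\item In the situation of (2), let $F$ be a curve in the closed fiber and $C$ a curve above it. Then the map between their normalizations is tamely ramified. This follows from (3) after blowing up to normal crossings.
\end{enumerate}
\end{properties}

\begin{theorem}[Local inequality]\label{Tlocal}
Every local cover $S$ with discriminant divisor $D$ satisfies $N(S)\leq\muw(D)$.
\end{theorem}

\section{Reduction to the local inequality}\label{Sreduction}

Keep the notation of Theorem~\ref{Tmain}.

\begin{prop}\label{Pswan}
We have
\[\Sw(X)=n\Sw(Y)+\sum_{\Gamma\text{ horizontal}}a_\Gamma\bigl(\Delta_{K(\Gamma)/K}-[K(\Gamma):K]+1\bigr).\]
\end{prop}

\begin{proof}
We may assume $\cha k>0$. Vidal's theorem \cite[Corollaire 3.4]{Vid} (see also \cite[\S5]{HK}) has the following special case. Let $\mathcal F$ be a lisse $\mathbb F_l$-sheaf on a smooth $K$-variety $U$. Suppose that its local monodromy groups at all points of some normal compactification over $\OO_K$ have order prime to $\cha k$. Then the Swan conductor of $R\Gamma_c(U_{\overline K},\mathcal F)$ is the rank of $\mathcal F$ times that of $R\Gamma_c(U_{\overline K},\mathbb F_l)$.

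By Abhyankar's lemma on a normal crossings model, this applies to $\phi_*\mathbb F_l$ on the complement $U$ of the branch locus in $Y$. For a closed point $P$, the permutation representation on its geometric points has Swan conductor $\operatorname{sw}(P)=\Delta_{K(P)/K}-[K(P):K]+1$. We obtain
\[\Sw(X)+\sum_{\phi(Q)\notin U}\operatorname{sw}(Q)=n\Sw(Y)+n\sum_{P\notin U}\operatorname{sw}(P).\]
If $Q$ lies above $P$, then $K(Q)/K(P)$ is tame by Property~\ref{Pbasic}(3). Hence $\operatorname{sw}(Q)=[K(Q):K(P)]\operatorname{sw}(P)$. The degrees $[K(Q):K(P)]$ add up to $n-a_\Gamma$, where $\Gamma$ is the closure of $P$. The formula follows.
\end{proof}

Let $\Sigma$ be the set of singular points of the reduced divisor underlying $\Y_k+D$. For $y\in\Sigma$, let $E_y$ be the fiber of $\X'$ above $y$.

\begin{prop}\label{Pdefect}
We have
\[-n\Art(\Y)+\Delta(D)+\Art(\X')=\sum_{y\in\Sigma}\bigl(\lambda_y(D)+n-\chi(E_y)\bigr).\]
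\end{prop}

\begin{proof}
Let $\Gamma$ be a component of $\Y_k$, with $r_\Gamma$ branches in total at points of $\Sigma$. Then $\chi(\Gamma\setminus\Sigma)=-d(\Gamma)-r_\Gamma$. By Properties~\ref{Pbasic}(3) and (4), the reduced preimage of $\Gamma\setminus\Sigma$ is an \'etale cover of degree $n-a_\Gamma$, tame at infinity. Therefore
\[\chi(\X'_k)-n\chi(\Y_k)=\sum_{\Gamma\text{ vertical}}a_\Gamma(d(\Gamma)+r_\Gamma)+\sum_{y\in\Sigma}(\chi(E_y)-n).\]
The Riemann--Hurwitz formula and Proposition~\ref{Pswan} give
\[\Sw(X)-\chi(X_{\overline K})-n\bigl(\Sw(Y)-\chi(Y_{\overline K})\bigr)=\sum_{\Gamma\text{ horizontal}}a_\Gamma(d(\Gamma)+1).\]
Each horizontal component of $D$ has exactly one branch, and it lies at a point of $\Sigma$. Now add the two identities and subtract the result from \eqref{Edisc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}, assuming Theorem~\ref{Tlocal}]
Let $z$ run over the points of the normalization above $y\in\Sigma$. The fiber of $\X'$ above $z$ is connected, so its Euler characteristic is at most $1+N(S_z)$. By Theorem~\ref{Tlocal}, Property~\ref{Pbasic}(1) and \eqref{Esuper},
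\[\chi(E_y)\leq\sum_z(1+\muw(D_z))\leq\sum_z(n_z+\lambda(D_z))\leq n+\lambda_y(D).\]
So every term of the sum in Proposition~\ref{Pdefect} is nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cline}]
We have $\Art(\PP^1_{\OO_K})=0$, and contracting a $(-1)$-curve decreases $-\Art$. This gives the first inequality. For the second, $\disc(D_{\geq j})\leq\disc(B)$ for all $j$, and $\disc(D_{\geq j})\leq0$ for $j>\max a_i$.
\end{proof}

\begin{example}\label{Xsharp}
Let $K=\mathbb C((t))$ and $1\leq a\leq a'\leq n-2$. In $S_n$, take an $(a+1)$-cycle $\sigma$, and let $\sigma'$ be its product with a disjoint $(a'-a+1)$-cycle. Choose many transpositions $\tau_i$ that generate $S_n$ and satisfy $\sigma\sigma'\prod\tau_i=1$. Since $\sigma$ and $\sigma'$ commute, there is a cover of the product of $\PP^1$ with a small $t$-disc having monodromy $\sigma$ along $x=0$, $\sigma'$ along $x=t$, and $\tau_i$ along distinct nonzero constant sections.

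The special fiber is integral of large geometric genus. The only singularity of the surface is the $A_a$ point $w^{a+1}=x(x-t)$. So $\X'$ is the minimal regular model, and all terms in Proposition~\ref{Pdefect} vanish. Thus $-\Art(X/K)=2a=\Delta(D)$, and the weight $\min(a,a')$ in \eqref{Eline} is optimal.
\end{example}

\section{Restriction of a local cover to a regular curve}\label{Scurve}

The next lemma is an algebraic substitute for the Riemann--Hurwitz formula on a Milnor fiber.

\begin{lemma}\label{Lcurve}
Let $S$ be a local cover of degree $n$, and let $F\subset T$ be a regular branch. Write $D=aF+D'$, where $F$ is not a component of $D'$, and put $\ell=D'\cdot F$. Let $e_1,\dots,e_j$ be the ramification indices of the prime divisors above $F$. Then the $e_i$ have a common divisor $h$ such that:
\begin{enumerate}[\upshape(i)]
\item $\ell\geq n+(j-2)h$;
\item every weight of $D'$ is at most $n-h$;
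\item if $\ell<n$, then $j=1$, $\ell=n-h$, and $N(S)\leq e_1/h-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be an equation of $F$, let $e$ be the least common multiple of the $e_i$, and put $A_1=A[\tau]$ with $\tau^e=u$. The normalization of $R\otimes_AA_1$ is a product of $h$ local domains, permuted transitively by $\mu_e$. Let $R_1$ be one of them. It is free of rank $n/h$ over $A_1$, and $R=R_1^{\mu_{e/h}}$. In particular $u^{1/h}\in R$, so $h$ divides every $e_i$.

By Abhyankar's lemma, $R_1$ is unramified along $\tau=0$. So the discriminants of the $h$ factors add up to the pullback of $D'$. Each has weights at most $n/h-1$, which proves (ii).

The local ring $R_1/\tau$ is Cohen--Macaulay and generically reduced, hence reduced. By symmetry among the factors, its discriminant over $A_1/\tau$ has valuation $\ell/h$. Let it have $j_1$ branches and delta invariant $\delta_1$. Then $j_1\geq j$, $\delta_1\geq j_1-1$, and
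\[\ell/h\geq 2\delta_1+n/h-j_1.\]
This proves (i). If $\ell<n$, these inequalities force $\delta_1=0$, $j_1=1$ and $\ell=n-h$. Then $R_1$ is regular, and $S$ is its quotient by a tame cyclic group of order $e_1/h$. The Hirzebruch--Jung resolution of such a quotient has at most $e_1/h-1$ curves.
\end{proof}

\section{Counting curves above a toric modification}\label{Storic}

Fix a local cover $S\to T$ and regular parameters $t,x$ of $A$. Put $V=\{t=0\}$ and $H=\{x=0\}$, and write $D=a_VV+a_HH+D'$, where $D'$ contains neither axis. For a branch $\beta$ of $D'$, write
\[(\beta\cdot V,\ \beta\cdot H)=m_\beta(p_\beta,q_\beta),\qquad \gcd(p_\beta,q_\beta)=1.\]
We call $(p_\beta,q_\beta)$ the \emph{vector} of $\beta$.

\subsection{The modification}
Blow up the closed point of $T$. Then blow up crossing points of the total transform of $V+H$ until the strict transform $\widetilde D'$ avoids all of them. The total transform of $V+H$ is a chain from $V$ to $H$. Each member $F$ has a primitive vector $(\ord_Ft,\ord_Fx)$, and consecutive vectors have determinant $1$. For exceptional $F$, let $F^\circ\cong\mathbb G_m$ be the complement of its two crossing points.

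The strict transform $\widetilde\beta$ meets the curve $F^\circ$ with vector $(p_\beta,q_\beta)$, with intersection number $m_\beta$. With the obvious abbreviations,
\begin{align*}
2\delta(\beta)-2\delta(\widetilde\beta)&=m(p-1)(q-1)+m(m-1)pq,\\
\beta\cdot\beta'-\widetilde\beta\cdot\widetilde\beta'&=mm'\min(pq',p'q).
\end{align*}
Indeed, if $p\leq q$, then $\beta$ has multiplicity $mp$, and one blowup replaces $(p,q)$ by $(p,q-p)$. Both formulas follow from Noether's formulas by induction.

Put $\Omega=\muw(D)-\lambda(\widetilde D')$, where $\lambda$ is summed over all closed points. Letting $a_{\max}$ be the largest weight of $D$, and summing over branches of $D'$, we get
\begin{equation}\label{EOmega}
\begin{aligned}
\Omega={}&a_{\max}-|a_V-a_H|+2\sum_\beta m_\beta\bigl(p_\beta\min(a_\beta,a_V)+q_\beta\min(a_\beta,a_H)\bigr)\\
&+\sum_\beta a_\beta m_\beta\bigl((p_\beta-1)(q_\beta-1)+(m_\beta-1)p_\beta q_\beta\bigr)\\
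&+2\sum_{\{\beta,\beta'\}}\min(a_\beta,a_{\beta'})\,m_\beta m_{\beta'}\min(p_\beta q_{\beta'},p_{\beta'}q_\beta).
\end{aligned}
\end{equation}

Now normalize the modification in the cover. At a point $z$ above some $F^\circ$, write
\[D_z=a_zF+D'_z,\qquad D'_z=\sum_\beta a_{\beta,z}\widetilde\beta,\qquad \ell_z=D'_z\cdot F=\sum_\beta a_{\beta,z}m_\beta.\]
Call $z$ \emph{marked} if $D'_z\neq0$. A \emph{block} is the closure of a connected component of the preimage of some $F^\circ$ that contains a marked point. Its vector is that of $F$.

A component without marked points is, with its reduced structure, a tame \'etale cover of $\mathbb G_m$. Its closure is therefore a smooth rational curve with one point above each end of $F$. The surface is regular at the unmarked points.

\subsection{Strands}
Resolve minimally the points above the crossing points. The exceptional curves outside the blocks now form chains of smooth rational curves. Contract $(-1)$-curves in these chains as long as possible. Each resulting chain, together with the two curves that it joins, is a \emph{strand} $E_0,E_1,\dots,E_{L+1}$, oriented from $V$ to $H$. Its \emph{length} $L$ may be $0$, in which case it is a single crossing point.

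The curve $E_0$ lies above $V$ or in a block, and $E_{L+1}$ lies in a block or above $H$. We speak of \emph{$V$-strands}, \emph{$H$-strands}, and \emph{interior strands}, the last being those that join two blocks. Interior strands join blocks with different vectors. The exceptional fiber is connected, so the blocks and interior strands form a connected graph. For the same reason, no strand runs from $V$ to $H$ unless $D'=0$.

Put $P_i=(\ord_{E_i}t,\ord_{E_i}x)$. The divisors of $t$ and $x$ have degree $0$ on $E_i$ for $1\leq i\leq L$, so
\begin{equation}\label{Econvex}
P_{i-1}+P_{i+1}=b_iP_i,\qquad b_i=-E_i^2\geq2.
\end{equation}
Thus any two consecutive $P_i$ form a basis of the same lattice $\Lambda\subset\Z^2$. The contractions do not change $\Lambda$. By Property~\ref{Pbasic}(3), its index $n_0$ is the local degree of the cover at each crossing point along the strand.

At an end lying on a curve $C$ above $F$, we have $P_i=e(p,q)$ and $n_0=er$. Here $(p,q)$ is the vector of $F$, $e$ is the ramification index of $C$, and $r$ is the local degree of $C\to F$ at that end. We also write $t,x$ for the two coordinate forms on $\Z^2$.

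\begin{lemma}\label{Lstrand}
Consider a strand from $P=e(p,q)$ to $P'=e'(p',q')$.
\begin{enumerate}[\upshape(i)]
\item Let $w\neq0$ be a linear form, integral on $\Lambda$, with $w(P)\geq0\geq w(P')$. Then $L+1\leq w(P)-w(P')$. In particular, $L+1\leq\det(P,P')/n_0$.
\item If the strand is interior and $j$ is an integer with $jp\leq q$, then $L+1\leq ep-1+e'(q'-jp')$.
\item A $V$-strand has $L\leq e'q'-1$. An $H$-strand has $L\leq ep-1$.
\item Suppose $a_V=0$. Then a $V$-strand has $r=\gcd(n_0,q')$ and $L\leq q'/r-1$, where $r=n_0/e'$. In particular $L\leq\epsilon(e')$ if $q'=2$. Moreover, $L\leq e'(q'-p')$ if $q'\geq p'$. The symmetric statements hold for $H$-strands if $a_H=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The slopes of the $P_i$ increase strictly. So $w(P_i)$ is first positive, then zero at most once, then negative. By \eqref{Econvex}, the differences $w(P_{i+1})-w(P_i)$ are nondecreasing while $w\geq0$ and nonincreasing while $w\leq0$. They are therefore largest where the sign changes, and there they are negative. So each step lowers $w$ by at least $1$. For the last claim, take $w=\det(\,\cdot\,,P')/n_0$.

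(ii) The forms $t$ and $x-jt$ are nonnegative along the strand, hence convex. Since $\det(P_i,P_{i+1})>0$, each step decreases $t$ or increases $x-jt$. By convexity and $t\geq1$, there are at most $ep-1$ steps of the first kind. Likewise there are at most $e'(q'-jp')$ of the second.

(iii) Apply (i) to $-x$ and to $t$.

(iv) Here $P=(1,0)$, so $\Lambda=\Z\oplus n_0\Z$. As $P'$ is primitive in $\Lambda$, we get $e'=n_0/\gcd(n_0,q')$. Now apply (i) to $-x/n_0$ and to $t-x$.
\end{proof}

\subsection{Blocks}

\begin{notation}
Fix a block, and let $s$ be its number of irreducible curves. For such a curve $C$, let $e_C$ be its ramification index and $d_C$ its degree over $F$. Let $i_C\geq1$ and $o_C\geq1$ be its numbers of incoming and outgoing strands, and put $\rho_C=i_C+o_C-2$. Set
\[d=\sum d_C,\quad i=\sum i_C,\quad o=\sum o_C,\quad I=\sum e_Ci_C,\quad O=\sum e_Co_C.\]
When $s=1$ we drop the subscript $C$. Summing over the marked points of the block, set
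\[\ell=\sum_z\ell_z,\qquad \gamma=\sum_z\bigl(N(S_z)-\lambda(D'_z)\bigr).\]
Let $j_z$ and $h_z$ be the integers of Lemma~\ref{Lcurve} for $S_z$ and $F$.
\end{notation}

Resolving the marked points gives a resolution of $S$. By \eqref{Esuper}, $\sum_z\lambda(D'_z)\leq\lambda(\widetilde D')$. Hence Theorem~\ref{Tlocal} holds for $S$ provided that
\begin{equation}\label{Egoal}
\sum_{\text{blocks}}(s+\gamma)+\sum_{\text{strands}}L\leq\Omega.
\end{equation}

\begin{lemma}\label{Lblock}
Every block has the following properties.
\begin{enumerate}[\upshape(i)]
\item We have $\ell\geq\sum e_C\rho_C$. If $s\geq2$, then $\ell\geq\sum e_C(\rho_C+1)+s-2$.
\item Suppose that $\ell_z<n_z$ at all its marked points. Then $s=1$, and $\sigma=\sum_z(e-h_z)$ satisfies
\[\ell\geq e\rho+\sigma,\qquad \sum_zN(S_z)\leq\sigma,\qquad\gamma\leq\ell+\sigma.\]
\end{enumerate}
Assume moreover that Theorem~\ref{Tlocal} holds for every $S_z$.
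\begin{enumerate}[\upshape(i),start=3]
\item We have $\gamma\leq\ell+\sum_{z,\beta}\min(a_z,a_{\beta,z})m_\beta\leq2\ell$.
\item We have $s\leq\ell$ and $I,O\leq2\ell$, and the block is of one of two kinds:
\begin{itemize}
\item \emph{ordinary}: $\gamma+\max(I,O)\leq3\ell$ and $\gamma+I+O\leq4\ell$;
\item \emph{small}: $s=i=o=1$, $\ell<e\leq2\ell$, and $\gamma+e\leq3\ell+1$. The last inequality is strict if a branch with $m_\beta\geq2$ occurs in some $D'_z$ of the block.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ run over the points above $F^\circ$ of the normalizations of the curves $C$. Write $r_Q$ for the local degree over $F$, and $e_Q=e_C$. At unmarked points $r_Q=1$. The tame Riemann--Hurwitz formula gives $\sum_{Q\in C}(r_Q-1)\geq\rho_C$. Also $n_z=\sum_{Q\mapsto z}e_Qr_Q$.

(i) By Lemma~\ref{Lcurve}, $\ell_z\geq\sum_{Q\mapsto z}e_Q(r_Q-1)$. This gives the first claim. If $j_z\geq2$, the difference between the two sides is at least $\sum_{Q\mapsto z}e_Q+j_z-2$. Suppose $s\geq2$. By connectedness, every curve contains such a point, and $\sum(j_z-1)\geq s-1$. So the differences add up to at least
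\[\sum_C(e_C-1)+2\sum_z(j_z-1)\geq\sum_Ce_C+s-2.\]

(ii) By Lemma~\ref{Lcurve}(iii), every $j_z$ is $1$, so $s=1$. The same lemma gives $\ell_z=e(r_z-1)+(e-h_z)$ and $N(S_z)\leq e/h_z-1\leq e-h_z$. Finally, $-\lambda(D'_z)\leq\sum_\beta a_{\beta,z}\leq\ell_z$.

(iii) Put $\ell^F_z=\sum_\beta\min(a_z,a_{\beta,z})m_\beta$. Then
\[\muw(D_z)-\lambda(D'_z)=2\ell^F_z+\max\bigl(0,\max_\beta a_{\beta,z}-a_z\bigr)\leq\ell_z+\ell_z^F.\]

(iv) Suppose that (ii) does not apply. Then every curve contains a point with $\ell_z\geq n_z$, so $\ell\geq\sum e_C(\rho_C+1)$. Thus $s,I,O\leq\ell$, and the block is ordinary by (iii).

Suppose that (ii) applies. Then $\max(I,O)\leq e(\rho+1)\leq\ell+e$, and
\[\gamma+\max(I,O)\leq2\ell+e,\qquad\gamma+I+O\leq2\ell+2e.\]
So the block is ordinary if $\ell\geq e$. If $\ell<e$, then $\rho=0$, and each $\ell_z$ equals $e-h_z\geq e/2$. There is then a single marked point, with $\ell=e-h$ and $e/h\geq2$. Hence
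\[\gamma+e\leq e/h-1+\sum_\beta a_{\beta,z}+e\leq 3\ell+1-(h-1)(e/h-2).\]
The second inequality is strict if some $m_\beta\geq2$ occurs.
\end{proof}

\section{Proof of the local inequality via a branch of largest weight}\label{Sproof}

Let $B$ be the support of $D$. If $B$ is empty or regular, then $S$ is regular. Otherwise, let $\beta_1$ be a branch of largest weight. If there are other branches, let $\beta_2$ have largest weight among them. One of the following holds.
\begin{enumerate}[(1)]
\item $\beta_1$ is regular and $\beta_1\cdot\beta_2=1$.
\item $\beta_1$ is regular and $\beta_1\cdot\beta_2\geq2$.
\item $\beta_1$ has multiplicity at least $3$, and $B$ has multiplicity at least $4$.
\item $\beta_1$ has multiplicity $2$, and $B$ is reducible.
\item $B$ is irreducible of multiplicity $2$ or $3$.
\end{enumerate}

In Cases 1, 2 and 4 we verify \eqref{Egoal} block by block, as follows. From \eqref{EOmega} we read off \emph{rates} $\omega_\beta$ with $\sum\omega_\beta a_\beta m_\beta\leq\Omega$. The \emph{budget} of a block is $\sum_{z,\beta}\omega_\beta a_{\beta,z}m_\beta$, so the budgets add up to at most $\Omega$. We assign a \emph{charge} to each end of a strand at a block, so that the charges of each strand add up to at least its length. The \emph{cost} of a block is $s+\gamma$ plus the charges at that block. It then suffices to show that no cost exceeds its budget. In a formula for a charge, $e$ is the ramification index at that end and $(p,q)$ is the vector of the block.

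We argue by induction on $\mu(B)$. In Cases 1--4, the value $\Omega_B$ of \eqref{EOmega} for the divisor $B$ exceeds $2\sum m_\beta$. In Case 3 this is visible from \eqref{Ecase3}. In the other three cases all rates exceed $2$, and they remain valid when all nonzero weights are replaced by $1$. Let $\widetilde B'$ be the support of $\widetilde D'$. Summing over its closed points, we get
\[\sum_y\mu_y(\widetilde B'+F)=\lambda(\widetilde B')+2\sum m_\beta=\mu(B)-\Omega_B+2\sum m_\beta<\mu(B).\]
So the induction hypothesis applies to every $S_z$, and all of Lemma~\ref{Lblock} is available. Case 5 does not use the induction hypothesis.

\subsection{Case 1}
Take $H=\beta_1$ and $V=\beta_2$. If $D'=0$, there is a single strand, starting at some $(e,0)$. Lemma~\ref{Lstrand}(iii) gives $N(S)\leq e-1\leq a_V=\muw(D)$.

Otherwise, take $\omega_\beta=2p_\beta+2q_\beta+1$. The first line of \eqref{EOmega} supplies $2p_\beta+2q_\beta$ and leaves $a_V$. For one branch of largest weight in $D'$, the remaining $1$ comes from $a_V+a_\beta m_\beta(m_\beta-1)\geq a_\beta m_\beta$. For each other branch, it comes from the pair formed with that one.

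Charge $ep-1$ to outgoing ends and $eq-1$ to incoming ends. This suffices by Lemma~\ref{Lstrand}(ii) and (iii). Blocks of both kinds satisfy $\gamma+I+O\leq5\ell+1$. So the cost is
\[s-i-o+\gamma+qI+pO\leq-1+(5\ell+1)+2(p+q-2)\ell=(2p+2q+1)\ell.\]

\subsection{Case 2}
Take $H=\beta_1$, and take $V$ transverse to all branches. Then $a_V=0$, and all vectors of blocks have $q\geq p$. For $q>p$, use the rate $2q+(p-1)(q-1)$. A branch $\beta\neq\beta_2$ with vector $(1,1)$ gets the rate $4$, using its pair with $\beta_2$. If $\beta_2$ has vector $(1,1)$, then $m_{\beta_2}\geq2$, and it gets the rate $3$.

Charge $ep-1$ to outgoing ends and $e(q-p)$ to incoming ends. This suffices by Lemma~\ref{Lstrand}(ii)--(iv). As $s\leq o$, the cost of a block is at most $\gamma+(q-p)I+pO$.

For the vector $(1,1)$, the cost is at most $3\ell$, except possibly for a small block in which $\beta_2$ does not occur. Such a block has cost at most $3\ell+1$ and budget $4\ell$.

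For $q>p$, the cost is at most $\gamma+I+O+2(q-2)\ell$. This is at most $2q\ell$ for an ordinary block and at most $(2q+2)\ell$ for a small one. These bounds are within budget unless the block is small and $p=1$.

For a small block with vector $(1,q)$ and $q\geq2$, we lower the incoming charge to $(q-2)e+\epsilon(e)$. For a $V$-strand this is allowed by Lemma~\ref{Lstrand}(iv), since $e\geq2$. For an interior strand starting at $e_0(p_0,q_0)$, we have $L+1\leq e_0p_0+(q-2)e$. This follows from Lemma~\ref{Lstrand}(i) with $w=2t-x$ if $q_0\leq2p_0$, and from Lemma~\ref{Lstrand}(ii) with $j=2$ otherwise. The cost becomes
\[\gamma+e+\epsilon(e)+(q-2)e\leq3\ell+1+\epsilon(e)+2(q-2)\ell\leq2q\ell,\]
because $\ell=1$ forces $e=2$.

\subsection{Case 3}
Take $V$ and $H$ transverse to all branches. There is one block, with vector $(1,1)$. Let $M_j$ be the multiplicity of $D_{\geq j}$ for $1\leq j\leq a_{\max}$. Then $M_j\geq3$, $M_1\geq4$, and
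\begin{equation}\label{Ecase3}
\ell=\sum_jM_j,\qquad\Omega=\sum_j(M_j^2-M_j+1).
\end{equation}
By Lemma~\ref{Lstrand}(iv), all strands have $L=0$ and $r=1$. So exactly $d$ prime divisors of $S$ lie above $V$, and Lemma~\ref{Lcurve} applied to $V$ gives $\ell\geq n+d-2$.

The exceptional curve has weight $a_F=n-d$. Hence $s\leq d\leq1+(\ell-a_F)/2$. Lemma~\ref{Lblock}(iii) gives $\gamma\leq\ell+\sum_{j\leq\min(a_F,a_{\max})}M_j$. Therefore $s+\gamma\leq1+\sum_j(\frac52M_j-\frac12)$, and
\[\Omega-s-\gamma\geq-1+\sum_j(M_j-3)\bigl(M_j-\tfrac12\bigr)>0.\]

\subsection{Case 4}
Take $V$ transverse to all branches, and take $H$ general among the regular curves tangent to $\beta_1$. Then $a_V=a_H=0$, and all vectors of blocks have $p\leq q\leq2p$. There are two possibilities. In each, the rate of $\beta\neq\beta_1$ comes from its pair with $\beta_1$.
\begin{enumerate}[(a)]
\item $\beta_1$ has vector $(2,3)$ and $m_{\beta_1}=1$. Take $\omega_{\beta_1}=3$ and $\omega_\beta=\min(6p_\beta,4q_\beta)$.
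\item $\beta_1$ has vector $(1,2)$ and $m_{\beta_1}=2$. Take $\omega_{\beta_1}=5/2$ and $\omega_\beta=4q_\beta$.
\end{enumerate}
Call a block \emph{central} if it has the vector of $\beta_1$.

\subsubsection*{Noncentral blocks}
Charge $ep$ to outgoing ends and $e(q-p)+1$ to incoming ends, with the following exceptions. Incoming ends at $(1,1)$ and outgoing ends at $(1,2)$ are charged $0$, as their strands have length $0$. A small block with vector $(1,1)$ and $\ell=1$ has $e=2$, and its outgoing end is charged $1$. As in Case 2, these charges suffice for all strands that avoid the central blocks.

By Lemma~\ref{Lblock}(iv), the costs are within budget:
\begin{itemize}
\item At $(1,1)$, an ordinary block costs $s+\gamma+O\leq4\ell$. A small block costs at most $3\ell+2$ if $\ell\geq2$, and at most $4$ if $\ell=1$. The rate is $4$.
\item At $(1,2)$, the cost is $s+i+\gamma+I\leq6\ell$ for both kinds of block. The rate is $6$.
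\item If $p\geq2$, the cost is $s+i+\gamma+(q-p)I+pO\leq(2q+5)\ell$. The rate is at least $2q+6$, since $3\leq q<2p$.
\end{itemize}

\subsubsection*{Charges at central blocks}
Charge each $V$-strand and $H$-strand its length. Charge $-\epsilon(e)$ to incoming interior ends, and $-2$ to outgoing interior ends. To check that this is allowed, apply Lemma~\ref{Lstrand}(i) with $w=3t-2x$ in (a) and $w=2t-x$ in (b).

An outgoing interior strand occurs only in (a). If it ends at $e'(p',q')$, then $L+1\leq e'(2q'-3p')\leq e'(q'-p')$, as required. An incoming strand from $e_0(p_0,q_0)$ has $L+1\leq e_0p_0$. This suffices unless the strand starts at one of the small blocks with reduced charge and $e$ is odd. In that situation $\det(P,P')=2e$ divides $n_0$, so $L=0$, which again suffices.

For a central block, let $\ell'$ be the contribution to $\ell$ of the branches other than $\beta_1$. If $\ell'=0$, then there are other blocks, because $B$ is reducible. So a central block with $\ell'=0$ has an interior strand.

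\subsubsection*{Central blocks in \textup{(a)}}
The budget is $3\ell+9\ell'$. By Lemma~\ref{Lstrand}(iv), $V$-strands have $L\leq\min(2,e)$ and $H$-strands have $L\leq\epsilon(e)$.

Suppose $\ell'>0$. By Lemma~\ref{Lcurve}(i) and (ii), each marked point contributes at least $j_z-1$ to $\ell'$. So $s\leq\ell'+1\leq2\ell'$. Each curve $C$ has an outgoing end, so its charges add up to at most $e_C\rho_C+3$. By Lemma~\ref{Lblock}(i), the cost is at most $4s+\ell+\gamma\leq3\ell+8\ell'$.

Suppose $\ell'=0$. Then $\ell_z=a_{\beta_1,z}<n_z$ for all $z$. Lemma~\ref{Lblock}(ii) gives $s=1$ and $\gamma\leq2\ell-e\rho$. Among the $\rho+2$ ends, there are two whose charges have sum at most $0$. Indeed, take an outgoing interior end and any other end if possible. Otherwise take an incoming interior end and the end of an $H$-strand. The remaining charges are at most $e$ each. So the cost is at most $1+2\ell\leq3\ell$.

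\subsubsection*{Central blocks in \textup{(b)}}
The budget is $\frac52\ell+\frac{11}2\ell'$. All outgoing strands are $H$-strands with $L=0$ and $r=1$, so $o_C=d_C$. Among the incoming strands that end on curves with $e_C$ odd, let $v$ be the number of $V$-strands and $u$ the number of interior ones. The cost is at most $c=s+\gamma+v-u$. If $\ell'=0$, then $\ell$ is even and $v<i$.

If $i=1$, then $c\leq1+v+2\ell$. This is within budget both when $\ell'>0$ and when $\ell'=0$.

Let $i\geq2$, and put $n'=\sum e_Cd_C$. Since $\rho_C=i_C+d_C-2$, Lemma~\ref{Lblock}(i) gives
\begin{equation}\label{ERH}
\ell\geq n'+i-2,
\end{equation}
whether $s=1$ or $s\geq2$. The points at which $\beta_1$ occurs lie above a single point of $F$, so their $a_z$ add up to at most $n'-d$. Using $2\min(a_z,a_{\beta_1,z})\leq a_z+a_{\beta_1,z}$ at these points, Lemma~\ref{Lblock}(iii) gives $\gamma\leq\frac32\ell+\frac12\ell'+n'-d$. Hence
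\[c-\tfrac52\ell\leq\tfrac12\ell'+2-(d-s)-(i-v)-u.\]
This suffices if $\ell'>0$.

If $\ell'=0$, the left side is an integer that is at most $1$. If it equals $1$, then $d=s$, $i-v=1$, $u=0$, and \eqref{ERH} is an equality. So every $d_C$ is $1$, we have $i=s$, and exactly one $e_C$ is even. But then $\ell=\sum_C(e_C+1)-2$ is odd, a contradiction.

\subsection{Case 5}
Let $B$ have multiplicity $p\in\{2,3\}$ and weight $a$. Take $V$ transverse to $B$, and take $H$ with $q=B\cdot H$ maximal. Then $q>p$ and $p\nmid q$, since otherwise a change $x\mapsto x-ut^{q/p}$ would increase $q$. So $m_B=1$, and $\mu=\mu(B)$ equals $(p-1)(q-1)$.

There is one block. It has $\ell=a$, and Lemma~\ref{Lblock}(ii) applies to it. Thus $N(S)\leq1+\sum L+\sigma$, while $\muw(D)=a\mu\geq(e\rho+\sigma)\mu$. It is therefore enough to show that
\begin{equation}\label{Ecase5}
1+\sum L\leq e\rho\mu+(\mu-1)\sigma.
\end{equation}
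There are $\rho+2$ strands, including at least one $V$-strand and one $H$-strand. We use Lemma~\ref{Lstrand}(iv) throughout. It gives $L\leq q-1$ for $V$-strands and $L\leq p-1$ for $H$-strands.

\emph{Suppose $\rho=0$.} Both strands have $r=d$, so $d$ divides $p$ and $q$. Hence $d=1$, and $n=e$ is prime to $pq$. There is one marked point, and $\sigma=e-h\geq e/h-1>0$. So $\sigma\geq4$ if $(p,q)$ is $(2,3)$ or $(3,4)$, and $\sigma\geq2$ whenever $p=2$. In every case $p+q-1\leq(\mu-1)\sigma$, which gives \eqref{Ecase5}.

\emph{Suppose $\rho\geq1$ and $p=3$.} Then $1+\sum L\leq(\rho+2)(q-1)$, which is at most $e\rho\mu$ unless $e=\rho=1$. In that case $V$-strands have $L\leq q-3$. So $1+\sum L\leq\max(2q-3,q+2)\leq\mu$.

\emph{Suppose $\rho\geq1$, $p=2$ and $e\geq2$.} Then $1+\sum L\leq(\rho+1)(q-1)+1+\epsilon(e)$. So \eqref{Ecase5} can fail only if $e=2$, $\rho=1$, $\sigma=0$, and there is exactly one $H$-strand. In that situation the surface is regular along the curve $C$ of the block. The order of $x$ is even on $C$. It is also even on the $V$-strands, since their index $n_0$ is even. The $H$-strand has length $0$, and $x$ has order $1$ on its last curve. So $\divi(x)\cdot C$ is odd, which is impossible.

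\emph{Suppose $\rho\geq1$, $p=2$ and $e=1$.} Now $\sigma=0$ and $\rho\leq a$. Every strand has $L\leq(q-1)/2$; for $V$-strands, apply Lemma~\ref{Lstrand}(i) to $\frac{q-1}2t-x$. Equality requires $r=1$. Thus
\[N(S)\leq1+(\rho+2)(q-1)/2.\]
This is at most $a(q-1)$ if $a\geq3$. If $a=2$, then $N(S)>2(q-1)$ would require four strands with $r=1$. This would give $n=d=2$, contradicting $a\leq n-1$. Finally, let $a=1$, so that $D\cdot V=2$. If $n\geq3$, Lemma~\ref{Lcurve}(iii) applied to $V$ gives $N(S)=0$. If $n=2$, then $S$ is a singularity of type $A_{q-1}$, and $N(S)=q-1=\mu$.

This completes the proof of Theorem~\ref{Tlocal}, and hence of Theorem~\ref{Tmain}.\qed

\section{Wildly ramified covers of the line}\label{Swild}

In this section $\cha K=0$ and $\Y=\PP^1_{\OO_K}$.

\begin{example}\label{Xwild}
Let $\cha k=2$, let $\pi$ be a uniformizer, and let $X$ be the curve $y^2=\pi(x^3+1)$. Its four branch points have distinct reductions, so $\Delta(D)\leq6$. By Tate's algorithm, $y^2=x^3+\pi^3$ is a minimal equation of $X$. The Ogg--Saito formula gives $-\Art(X/K)=6+4\nu_K(2)$. So tameness cannot be omitted from Theorem~\ref{Tmain}.
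\end{example}

We first bound the effect of semistable reduction, by a comparison familiar over $\mathbb C$ (cf.\ \cite{Tan}).

\begin{lemma}\label{Lbase}
Let $X$ have genus $g\geq2$. Let $L/K$ be a finite extension, with different $\mathfrak D$, over which $X$ has stable reduction. Then
\[-\Art(X/K)\leq\frac{-\Art(X_L/L)}{[L:K]}+12g\,\nu_K(\mathfrak D).\]
\end{lemma}

\begin{proof}
For a regular model with dualizing sheaf $\omega$, Saito's theorem \cite{Sai} says that $-\Art$ is the order of vanishing of Deligne's isomorphism $\langle\omega,\omega\rangle\to(\det R\Gamma(\omega))^{\otimes12}$. This isomorphism is defined on the generic fiber and commutes with field extensions.

Let $\X_0$ and $\X_1$ be the minimal regular models over $\OO_K$ and $\OO_L$, with dualizing sheaves $\omega_0$ and $\omega_1$. It suffices to prove the inclusions of $\OO_L$-lattices
\[\langle\omega_1,\omega_1\rangle\subset\langle\omega_0,\omega_0\rangle\otimes\OO_L,\qquad \mathfrak D^g\det R\Gamma(\omega_0)\subset\det R\Gamma(\omega_1).\]
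Let $\mathcal W$ be the normalization of $\X_0\otimes\OO_L$, and let $\mathcal Z$ be a regular model dominating $\mathcal W$ and $\X_1$.

The dualizing sheaf of $\mathcal W/\OO_L$ is contained in the pullback of $\omega_0$. So each element of $H^0(\omega_1^m)=H^0(\omega^m_{\mathcal Z/\OO_L})$ is a section of $\omega_0^m$ on $\mathcal W$ in codimension one, and hence everywhere. Since $\omega_1^m$ is globally generated for large $m$, we get $\omega_0=\omega_1(G)$ on $\mathcal Z$, with $G$ vertical and effective. Both sheaves are nef, so $G\cdot(\omega_0+\omega_1)\geq0$. This is the first inclusion.

The Jacobian of $\mathcal Z\to\X_0$ maps $\omega_0$ into $\omega_{\mathcal Z/\OO_K}=\mathfrak D^{-1}\omega_{\mathcal Z/\OO_L}$. So $\mathfrak DH^0(\omega_0)\subset H^0(\omega_1)$. Finally, $\det R\Gamma(\omega_i)\subset\det H^0(\omega_i)$, with colength the length of the torsion of $H^1(\omega_i)$. That torsion vanishes for $i=1$. The second inclusion follows.
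\end{proof}

\begin{proof}[Proof of Theorem~\ref{Twild}]
Since $\sum a_i=2g-2+2n$, we may fix $r$ and $a_1,\dots,a_r$. In characteristic $0$, the covers with these data and with ordered branch points all occur as geometric fibers of a family over a smooth $\mathbb Q$-scheme of finite type \cite{RW}. We may treat its finitely many components separately.

The stack $\overline{\mathcal M}_g$ has a finite cover by a projective $\Z$-scheme (see \cite[2.24]{dJ}). After replacing our component by a finite cover, we can therefore compactify it to a normal integral scheme $\mathcal H$, proper and flat over $\Z$, with maps to $\overline{\mathcal M}_g$ and $(\PP^1)^r$. Let $\partial$ be the pullback of the boundary of $\overline{\mathcal M}_g$. Consider the Cartier divisor
\[E=\sum_{i\neq j}\min(a_i,a_j)\,\{P_i=P_j\}-\partial.\]
For a curve with stable reduction over a discretely valued field, the order of $\partial$ is the value of $-\Art$ for its minimal regular model.

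Take a prime divisor of $\mathcal H$ at whose generic point $n!$ is invertible. Extend its local ring to a complete discrete valuation ring with algebraically closed residue field. The resulting cover is tame, and by Abhyankar's lemma a further finite extension makes $b=0$. Corollary~\ref{Cline} and \eqref{Eline} then show that $E$ has nonnegative order along this divisor. Since $\divi(n!)$ has finitely many components, $E+C_0\divi(n!)$ is effective for some $C_0$.

Now let $X\to\PP^1_K$ be any cover with the given data. Over a finite extension of $K$, it gives an integral point of $\mathcal H$. Pulling back the effective divisor, we find that
\begin{equation}\label{Estable}
\frac{-\Art(X_L/L)}{[L:K]}\leq\sum_{i\neq j}\min(a_i,a_j)\nu_{ij}+C_0\nu_K(n!)\leq\Delta(D)+2b+C_0\nu_K(n!).
\end{equation}
Here $L$ is any finite extension giving stable reduction, as the left side does not depend on $L$.

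If $\nu_K(n!)=0$, the cover is tame and Corollary~\ref{Cline} applies. Otherwise $1\leq\nu_K(\cha k)\leq\nu_K(n!)$. For an extension of degree $m$ of complete discretely valued fields, the different has valuation less than $1+\nu(m)$, where $\nu$ is normalized on the smaller field. This holds because $1$ has trace $m$. Applied at the special fiber of $\PP^1_{\OO_K}$, it gives $b\leq n(1+\nu_K(n!))$.

Take for $L$ the field generated by the $15$-torsion of the Jacobian of $X$. Its degree divides $|\mathrm{GL}_{2g}(\Z/15)|$, so $\nu_K(\mathfrak D)\leq C_1(g)\nu_K(n!)$ for some $C_1(g)$. The theorem now follows from \eqref{Estable} and Lemma~\ref{Lbase}.
\end{proof}

\begin{thebibliography}{OSS}
\bibitem[Bon]{Bon} R.~Bondil, \emph{Discriminant of a generic projection of a minimal normal surface singularity}, arXiv:math/0304039.
\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).
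\bibitem[GM]{GM} A.~Grothendieck and J.~P.~Murre, \emph{The tame fundamental group of a formal neighbourhood of a divisor with normal crossings on a scheme}, Lecture Notes in Math. \textbf{208}, 1971.
\bibitem[HK]{HK} H.~Kato, \emph{Wild ramification and restrictions to curves}, arXiv:1611.07642.
\bibitem[KK]{KK} K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994).
\bibitem[Koh]{Koh} R.~Kohls, \emph{Conductors of superelliptic curves}, Ph.D. thesis, Universit\"at Ulm, 2019.
\bibitem[Liu]{Liu} Q.~Liu, \emph{Conducteur et discriminant minimal de courbes de genre $2$}, Compositio Math. \textbf{94} (1994).
\bibitem[OS]{OS} A.~Obus and P.~Srinivasan, \emph{Conductor-discriminant inequality for hyperelliptic curves in odd residue characteristic}, Int. Math. Res. Not. (2024).
\bibitem[OSS]{OSS} A.~Obus, P.~Srinivasan and C.~Stewart, \emph{Conductor-discriminant inequality for tamely ramified cyclic covers I}, arXiv:2609.20553.
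\bibitem[Ogg]{Ogg} A.~P.~Ogg, \emph{Elliptic curves and wild ramification}, Amer. J. Math. \textbf{89} (1967).
\bibitem[Oka]{Oka} M.~Oka, \emph{Geometry of plane curves via toroidal resolution}, in Algebraic geometry and singularities, Progr. Math. \textbf{134}, 1996.
\bibitem[RW]{RW} M.~Romagny and S.~Wewers, \emph{Hurwitz spaces}, S\'emin. Congr. \textbf{13}, Soc. Math. France, 2006.
\bibitem[Sai]{Sai} T.~Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. \textbf{57} (1988).
\bibitem[Spe]{Spe} H.~Spencer, \emph{Simply branched covers of curves and wild conductor exponents}, arXiv:2607.24454.
\bibitem[Ste]{Ste} C.~Stewart, \emph{Conductor-discriminant inequality for tamely ramified cyclic covers II}, arXiv:2609.20585.
\bibitem[Tan]{Tan} S.-L.~Tan, \emph{On the invariants of base changes of pencils of curves, I}, Manuscripta Math. \textbf{84} (1994).
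\bibitem[Vid]{Vid} I.~Vidal, \emph{Th\'eorie de Brauer et conducteur de Swan}, J. Algebraic Geom. \textbf{13} (2004).
\end{thebibliography}

\end{document}
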